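# On the Weiss temperature as an upper bound for order in quantum Heisenberg magnets

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Curie–Weiss law is proved to be an upper bound for the susceptibility of the quantum Heisenberg ferromagnet at every temperature above the Weiss temperature. The same holds for the staggered susceptibility of unfrustrated antiferromagnets. The spin, the lattice and the range of the exchange are arbitrary, and the constants are optimal. Hence the Curie and Néel temperatures never exceed their molecular field values. A weighted form of the inequality covers ferrimagnets and gives exponential decay of correlations.

## 1. Introduction

In a critical note on the basic concepts of magnetism, Rudowicz [1] makes two qualitative points about magnetic insulators. Heisenberg exchange accounts for the Weiss molecular field, and ferromagnets, antiferromagnets and ferrimagnets turn paramagnetic on heating. Here these points are joined into a theorem. For equal spins $S$ and unfrustrated exchange constants $J_{xy}$, the ordering susceptibility per ion satisfies

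$$\chi\le\frac{C}{T-\Theta}\quad\text{for all }T>\Theta,\qquad C=\frac{S(S+1)}3,\qquad \Theta=C\max_y\sum_x|J_{xy}|.\tag{1}$$

In particular, $T_c\le\Theta$.

The bound $T_c\le\Theta$ is well known for Ising spins [2] and for classical vector spins [3, 4]. Comparison and Simon–Lieb inequalities exist for the spin-½ XY model [5], but Griffiths' second inequality fails for **quantum** Heisenberg spins [6]. For these spins, comparison with percolation [7, 8] gives a threshold of about $4\Theta$ when $S=\frac12$ and the coordination number is large. The critical temperature is known on complete graphs [9] and asymptotically on trees of large degree [8]. Order at low temperature is proved in [10]. To our knowledge, neither (1) nor $T_c\le\Theta$ has been proved before for the quantum model on general lattices.

The proof takes the idea of a local Ward identity from [3, 4] and uses the random loop representation [11]. The new element is an inequality that treats both ends of a bond, at two imaginary times, together.

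## 2. Exchange interaction and its loop representation

We first recall the model and the tools required.

(a) The **model** consists of a finite set $\Lambda$ of ions with spins $S_x\in\{\frac12,1,\dots\}$ and Hamiltonian

$$H=-\sum_{\{x,y\}}J_{xy}\,\mathbf S_x\cdot\mathbf S_y ,\qquad J_{xx}=0 .$$

The exchange is *unfrustrated*: there are signs $\varepsilon_x=\pm1$ with $\varepsilon_x\varepsilon_yJ_{xy}\ge0$. Put $\beta=1/T$ and

$$C_x=\tfrac13S_x(S_x+1),\qquad n_x=2S_x,\qquad \kappa_x=\tfrac13(n_x+2),\qquad \boldsymbol\mu_x=2\varepsilon_x\mathbf S_x .$$

Then $n_x\kappa_x=4C_x$ and $H=-\frac14\sum|J_{xy}|\,\boldsymbol\mu_x\cdot\boldsymbol\mu_y$.

Fix an ion $o$, write $O(t)=e^{tH}Oe^{-tH}$, and let $\langle\cdot\rangle$ be the Gibbs average. The response of $\varepsilon_xS_x^3$ to a field coupled to $\varepsilon_oS_o^3$ is

$$\chi_{xo}=\frac14\int_0^\beta G_x(t)\,dt,\qquad G_x(t)=\langle\mu_x^3(t)\,\mu_o^3\rangle .$$

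Let $M(h)$ be the mean of $\sum\varepsilon_xS_x^3$ for the Hamiltonian $H-h\sum\varepsilon_xS_x^3$. Then $|\Lambda|\chi=M'(0)=\sum_{x,o}\chi_{xo}$.

(b) The **loops** [11] arise as follows. Represent ion $x$ by $n_x$ spins ½, and let $\Pi_x$ project onto their symmetric subspace. Rotate the ions with $\varepsilon_x=-1$ by $\pi$ about axis 2. Then $\boldsymbol\mu_x$ is a sum of $n_x$ Pauli vectors $\boldsymbol\sigma$, transposed if $\varepsilon_x=-1$.

Draw a periodic time line of length $\beta$ for each spin ½, directed upwards if $\varepsilon_x=1$ and downwards otherwise. We have $\boldsymbol\sigma\cdot\boldsymbol\sigma'=2P-1$, where $P$ exchanges the two spins. Expanding $e^{-\beta H}$ therefore gives Poisson links of rate $|J_{xy}|/2$ between each line of $x$ and each line of $y$. At a link a trajectory changes line and continues in the direction of the new line.

The projector $\Pi_x$ commutes with $H$ and with every $\boldsymbol\mu_y$, so it may be inserted at any nonempty finite set of times. Each insertion is an average over permutations of the $n_x$ lines and is called a *node*. Links and nodes join the lines into directed loops.

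Let $\mathbb E$ be the expectation with weight proportional to $2^{\text{number of loops}}$. A time-ordered correlation of the $\boldsymbol\mu$'s is a sum over the choice of one line for each operator. Each term equals $\mathbb E\prod_{\rm loops}\frac12\operatorname{tr}(\cdots)$, with the Pauli matrices multiplied in the order in which the loop meets them. In particular $G_x\ge0$ and $\chi_{xo}\ge0$.

(c) A **node** with $m$ lines can be averaged in two ways. First, fix everything except its permutation. There remain $m$ arcs leading from the node back to itself. The permutation that assigns to each arc its successor has weight $2^{\text{cycles}}$.

This Ewens distribution is generated by inserting the arcs one at a time [12]. Arc $i+1$ starts a new cycle with probability $2/(i+2)$, and directly follows a given earlier arc with probability $1/(i+2)$. Insert $j$ chosen arcs first. Whatever their arrangement, the string formed by a chosen arc and the unchosen arcs following it has mean length

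$$\prod_{i=j}^{m-1}\Big(1+\frac1{i+2}\Big)=\frac{m+2}{j+2}.\tag{2}$$

Taking $j=1$ shows that the cycle of a given arc has mean length $(m+2)/3$.

Second, one may use coherent states [13]. Let $u$ be a uniformly distributed unit vector in $\mathbb C^2$ and $\boldsymbol\Omega=\langle u|\boldsymbol\sigma|u\rangle$. Read along the direction of the lines,

$$\Pi=(m+1)\int du\,(|u\rangle\langle u|)^{\otimes m},\qquad \boldsymbol\mu\,\Pi=(m+1)(m+2)\int du\;\boldsymbol\Omega\,(|u\rangle\langle u|)^{\otimes m}.\tag{3}$$

## 3. The molecular field bound

*(1) Main result*

**Theorem.** *For arbitrary positive weights $v_x$ put*

$$a_{xy}=C_x\Big[v_x+\frac{(v_x-2v_y)_+}{2S_x}\Big],\qquad \Theta(v)=\max_y\frac1{v_y}\sum_x|J_{xy}|\,a_{xy},$$

*where $(\cdot)_+$ is the positive part. If $T>\Theta(v)$, then for every $o$*

$$\sum_xv_x\chi_{xo}\le\frac{v_oC_o}{T-\Theta(v)}.\tag{4}$$

*Moreover, at every temperature, for $h\ge0$ and $x\ne o$,*

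$$M(h)\le hM'(0),\qquad |\langle S_x^3S_o^3\rangle|\le\frac{(2S_x+1)(S_x+1)}6\sum_y|J_{xy}|\,\chi_{yo}.\tag{5}$$

Equal spins and constant weights give Eq. (1). The proof occupies items (2)–(6).

One might try to prove $\chi_{xo}\le\beta C_x\sum_y|J_{xy}|\chi_{yo}$ for each $x\ne o$, as is done for classical spins. That inequality is false here. Take two spins ½ with antiferromagnetic exchange, and put $K=\beta|J|/4$ and $g=(e^{4K}-1)/(4K)$. Then $\chi_{xo}/\chi_{oo}=(g-1)/(g+1)=K+K^2/3+O(K^3)$, which exceeds $K$ for small $K$. We show instead that an excess at one end of a bond is compensated at the other.

*(2) Local Ward identity*

**Lemma 1.** *With $\mathcal T$ denoting time ordering, define for $t,\tau\in(0,\beta)$*

$$W_{xy}(t,\tau)=\big\langle\mathcal T\,\mu_x^1(t)\,(\mu_x^1\mu_y^3-\mu_x^3\mu_y^1)(\tau)\,\mu_o^3(0)\big\rangle .$$

*Then*

$$G_x(t)=\delta_{xo}G_o(t)+\frac14\sum_y|J_{xy}|\int_0^\beta W_{xy}(t,\tau)\,d\tau.\tag{6}$$

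*Proof.* Let $F(\tau)=\langle\mathcal T\mu_x^2(\tau)\mu_x^1(t)\mu_o^3(0)\rangle$. We have $[\mu_x^1,\mu_x^2]=2i\varepsilon_x\mu_x^3$ and its cyclic permutations. Hence, for $\tau\ne t$,

$$F'(\tau)=\tfrac{i}{2}\,\varepsilon_x\sum_y|J_{xy}|\,W_{xy}(t,\tau).$$

At $\tau=t$ the function $F$ jumps by $-2i\varepsilon_xG_x(t)$. Cyclicity of the trace and isotropy give

$$F(\beta-)-F(0+)=\langle\mu_x^1(t)[\mu_o^3,\mu_x^2]\rangle=-2i\varepsilon_x\delta_{xo}G_o(t).$$

Integrating $F'$ proves (6). ∎

*(3) Averaging over two nodes of one ion*

Fix $x\ne y$ and $t\ne\tau$, and place nodes at

$$A=(x,t),\qquad B=(x,\tau),\qquad A'=(y,t),\qquad B'=(y,\tau).$$

Every other ion carries one node at a positive time.

The source $\mu_o^3(0)$ is a sum over $n_o$ lines. In items (3)–(5) we treat a single term, whose position is marked $*$, and let $G$ and $W$ denote its contributions. The resulting inequalities are linear and are summed over $*$ afterwards.

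Follow the loop through $*$ once, starting at $*$, and list the visits to the four nodes. Call this list the *word*. The mean number of letters $B'$ in it is $G_y(\tau)$. By Eq. (2) with $j=1$,

$$G_y(\tau)=\kappa_y\,\mathbb P(B'\text{ occurs}).\tag{7}$$

The analogous identity holds at each node, also conditionally on the links and on the other permutations.

In this item and the next, write $Y=B'$ and delete $A'$ from the word. Give each letter $Y$ a *score* $s$, as follows.

- If it lies between two letters from $\{A,B\}$, then $s=-2$.
- If the word has no letter from $\{A,B\}$, then $s=0$.
- Otherwise all letters $A,B$ lie on one side of it. Then $s=1$ if the nearest is $B$ and the farthest is $A$. We set $s=-1$ if the nearest is $A$ and the farthest is $B$, or if only one of $A,B$ occurs. In the remaining cases $s=0$.

**Lemma 2.** *With the sum taken over all letters $Y$ of the word,*

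$$W_{xy}(t,\tau)\le4C_xG_y(\tau)+\kappa_x\,\mathbb E\sum s .$$

*Proof.* Write $n=n_x$ and $\kappa=\kappa_x$. The operator $\boldsymbol\mu_y(\tau)$ is a sum of Pauli vectors $\boldsymbol\sigma_p$ over the exits $p$ of the node $Y$. Each exit on the loop of $*$ corresponds to one letter $Y$, with score $s(p)$.

Fix $p$ and condition on the data $\mathcal G$ consisting of everything except the permutations at $A$ and $B$. Let $w$ be the conditional contribution of $p$ to $W_{xy}$. Since $n\kappa=4C_x$, it suffices to prove

$$w\le\kappa\,\mathbb E\big[(n+s(p))\,\mathbf 1(p\text{ is on the loop of }*)\,\big|\,\mathcal G\big].\tag{8}$$

The conditional correlation of $\mu_A^a,\mu_B^b,\sigma_p^d,\sigma_*^e$ is a rotation-invariant tensor. It therefore has the form $\alpha_1\delta_{ab}\delta_{de}+\alpha_2\delta_{ad}\delta_{be}+\alpha_3\delta_{ae}\delta_{bd}$, and $w=\alpha_1-\alpha_2$. Contracting indices shows that $w$ is the conditional correlation of

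$$\tfrac16\big[(\boldsymbol\mu_A\cdot\boldsymbol\mu_B)(\boldsymbol\sigma_p\cdot\boldsymbol\sigma_*)-(\boldsymbol\mu_A\cdot\boldsymbol\sigma_p)(\boldsymbol\mu_B\cdot\boldsymbol\sigma_*)\big].\tag{9}$$

Apply (3) at $A$ and $B$, with spinors $u_A$ and $u_B$. This replaces $\boldsymbol\mu_A$ and $\boldsymbol\mu_B$ by $(n+2)\boldsymbol\Omega_A$ and $(n+2)\boldsymbol\Omega_B$. Cutting the loops at these nodes leaves $2n$ arcs. An arc from spinor $u$ to spinor $u'$ contributes $\langle u'|\cdots|u\rangle$, with its Pauli matrices inserted.

Let $k\le n$ be the number of arcs from $A$ to $B$. There are equally many from $B$ to $A$. Put $q=|\langle u_A|u_B\rangle|^2$, which is uniform on $[0,1]$ under $du_A\,du_B$, and $c=\boldsymbol\Omega_A\cdot\boldsymbol\Omega_B=2q-1$. Without insertions the arcs have total weight $q^k$. Thus conditional averages, denoted by a bar, use the density $(k+1)q^k$, and $\bar c=k/(k+2)$.

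There are four cases.

(i) One of $p,*$ lies on a loop that avoids $A$, $B$ and the other point. Both sides of (8) vanish.

(ii) Both points lie on one loop that avoids $A$ and $B$. Then $s(p)=0$, and (9) gives

$$w=\tfrac16(n+2)^2\,\overline{3c-c}=\kappa(n+2)\frac{k}{k+2}\le\kappa n.$$

(iii) Both points lie on one arc. Then $p$ is on the loop of $*$, with all letters $A,B$ on one side of it. The ends of the arc are the nearest and the farthest of these letters. Now $w=\frac16(n+2)^2\,\overline{3c-R}$, where, up to complex conjugation,

$$R=\frac{\langle u_{\rm far}|(\boldsymbol\Omega_B\cdot\boldsymbol\sigma)(\boldsymbol\Omega_A\cdot\boldsymbol\sigma)|u_{\rm near}\rangle}{\langle u_{\rm far}|u_{\rm near}\rangle}.$$

Each matrix $\boldsymbol\Omega\cdot\boldsymbol\sigma$ fixes its own spinor, and the anticommutator of the two matrices is $2c$. This gives:

| nearest, farthest | $R$ | $w$ |
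|---|---|---|
| $B,A$ | $2c-1$ | $\kappa(n+2)\frac{k+1}{k+2}\le\kappa(n+1)$ |
| $A,B$ | $1$ | $\kappa(n+2)\frac{k-1}{k+2}\le\kappa(n-1)$ |
| equal | $c$ | $\kappa\big(n-\frac{2(n-k)}{k+2}\big)$ |

The first two rows are (8). In the third row the arc returns to its own node, so $k\le n-1$ and $w\le\kappa\big(n-\frac2{k+2}\big)$. The mean number of visits to the other node is the correlation of its $\mu^3$ with $\sigma_*^3$, which equals $\kappa\bar c$. By the conditional form of (7), that node is missed with probability $1-\bar c=2/(k+2)$. Hence the mean score is $-2/(k+2)$, and (8) holds.

(iv) The points lie on different arcs. Each Pauli vector is replaced by the vector $\boldsymbol\xi=\langle u'|\boldsymbol\sigma|u\rangle/\langle u'|u\rangle$ of its arc, so

$$w=\tfrac16(n+2)^2\bar f,\qquad f=c\,\boldsymbol\xi_p\cdot\boldsymbol\xi_*-(\boldsymbol\Omega_A\cdot\boldsymbol\xi_p)(\boldsymbol\Omega_B\cdot\boldsymbol\xi_*).$$

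A returning arc has $\boldsymbol\xi=\boldsymbol\Omega$, and every arc has $\boldsymbol\xi\cdot\boldsymbol\Omega=1$ for the $\boldsymbol\Omega$ of either end. For two arcs joining $A$ and $B$, the identity $\boldsymbol\sigma\cdot\boldsymbol\sigma'=2P-1$ gives $\boldsymbol\xi_p\cdot\boldsymbol\xi_*=1$ if their directions agree, and $(2-q)/q$ if they are opposite.

If the arc of $*$ returns to $A$, or the arc of $p$ returns to $B$, then $f=0$. Otherwise the arc of $p$ has an end at $A$ and the arc of $*$ has an end at $B$, so $f=c\,\boldsymbol\xi_p\cdot\boldsymbol\xi_*-1$. This equals $c^2-1$ for two returning arcs, $-2(1-q)^2/q$ for two opposite arcs, and $c-1$ in the other cases. Thus $w\le0$.

If $p$ is on the loop of $*$, its score is $-2$. So (8) follows for $n\ge2$. For $n=1$ the loops are determined by $\mathcal G$, and only the case of $p$ on the loop of $*$ remains. The two arcs are then opposite and $k=1$, which gives

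$$w=-6\int_0^1(1-q)^2dq=-2\le\kappa(n-2).\qquad∎$$

*(4) Averaging over the neighbouring node*

Define $\varphi=\varphi(A,B;Y)$ from the same three-letter word.

- If $Y$ occurs, but at neither end, then $\varphi=-2$.
- If $Y$ stands at exactly one end, $\varphi$ is the score of that end letter. The exception is that $\varphi=0$ when this score is $1$ and the letters $Y$ form more than one block.
- In all other cases $\varphi=0$.

**Lemma 3.** *One has*

$$W_{xy}(t,\tau)\le4C_xG_y(\tau)+\kappa_x\kappa_y\,\mathbb E\,\varphi(A,B;B').\tag{10}$$

*Proof.* By Lemma 2 it suffices to show $\mathbb E\sum s\le\kappa_y\mathbb E\varphi$. We do so conditionally on everything except the permutation at $Y$. Both sides vanish if $Y$ does not occur, so suppose that it does.

Among the arcs from $Y$ to $Y$, choose the one containing $*$ and all those passing through $A$ or $B$. Let $j$ be their number, and let $r$ of them lie on the loop of $*$. The letters $Y$ then form $r$ blocks. The score is constant on each block and depends only on the arrangement of the chosen arcs. By Section 2(c),

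$$\mathbb Er=\frac{j+2}3,\qquad \mathbb E\sum s=\kappa_y\,\frac3{j+2}\,\mathbb E\sum_{\rm blocks}s .$$

The conditioning fixes which ends of the word are occupied by $Y$.

If neither end is occupied, the block scores sum to $-2r$, and equality holds.

If both ends are occupied, then $\varphi=0$. For $r=1$ the score is $0$. For $r\ge2$ the two end scores are opposite or both nonpositive, and all other scores are negative.

If exactly one end is occupied, the block scores sum to $s_{\rm end}-2(r-1)$, which is at most $\varphi-(r-1)$. Since $\varphi\ge-1$ in this case,

$$3\,\mathbb E\sum_{\rm blocks}s\le3\,\mathbb E\varphi-(j-1)\le(j+2)\,\mathbb E\varphi .\qquad∎$$

*(5) Compensation between the ends of a bond*

Return to the four-letter word. Each $\varphi$ is evaluated after deleting the letter absent from its arguments. Put

$$\Phi=\varphi(A,B;B')+\varphi(B,A;A'),\qquad \Phi'=\varphi(A',B';B)+\varphi(B',A';A).$$

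**Lemma 4.** *For every word, $\Phi>0$ implies $\Phi'\le-2\Phi$, and $\Phi'>0$ implies $\Phi\le-2\Phi'$.*

*Proof.* By symmetry, suppose $\Phi>0$. After interchanging the two times and reversing the word if necessary, we may assume that $\varphi(A,B;B')=1$ in the following way. The first unprimed letter is $A$, the last is $B$, and $B'$ occurs, always after every unprimed letter.

(i) Suppose $A'$ is absent. Then $\Phi=1$. In each term of $\Phi'$ the third argument stands at exactly one end, and only one of $A',B'$ occurs. Hence $\Phi'=-2$.

(ii) Suppose $A'$ occurs and the word begins with $A$. Delete $B'$. If the remaining word does not end with $A'$, then $\varphi(B,A;A')=-2$. If it does, the nearest unprimed letter is $B$ and the farthest is $A$, so $\varphi(B,A;A')=-1$. Both alternatives contradict $\Phi>0$.

(iii) Suppose the word begins with $A'$. It also ends with a primed letter, and both $A$ and $B$ occur. Hence $\Phi'=-4\le-2\Phi$. ∎

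Let $\nu$ and $\nu'$ be the numbers of distinct unprimed and primed letters in the word. Since $\Phi\le\nu'$ and $\Phi'\le\nu$, Lemma 4 gives

$$v_x\Phi+v_y\Phi'\le(v_x-2v_y)_+\,\nu'+(v_y-2v_x)_+\,\nu .$$

By (7), $\kappa_y\mathbb E\nu'=G_y(t)+G_y(\tau)$, and similarly for $\nu$. Add the four versions of (10) with their weights, and use $\kappa_x=4C_x/(2S_x)$. The result is the bond inequality

$$\begin{aligned}&v_x\big[W_{xy}(t,\tau)+W_{xy}(\tau,t)\big]+v_y\big[W_{yx}(t,\tau)+W_{yx}(\tau,t)\big]\\&\qquad\le4a_{xy}\big[G_y(t)+G_y(\tau)\big]+4a_{yx}\big[G_x(t)+G_x(\tau)\big].\end{aligned}\tag{11}$$

*(6) Proof of the theorem*

Sum (11) over $*$ and integrate over both times:

$$\iint(v_xW_{xy}+v_yW_{yx})\,dt\,d\tau\le16\beta\,(a_{xy}\chi_{yo}+a_{yx}\chi_{xo}).$$

The function $G_o$ is convex by its spectral representation. It equals $4C_o$ at $0$ and at $\beta$, so $G_o\le4C_o$. Multiply (6) by $v_x/4$, integrate over $t$ and sum over $x$. This gives

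$$\sum_xv_x\chi_{xo}\le\beta v_oC_o+\beta\sum_{x,y}|J_{xy}|a_{xy}\chi_{yo}\le\beta v_oC_o+\beta\,\Theta(v)\sum_yv_y\chi_{yo},$$

which proves (4).

Next, $\varphi\le\mathbf 1(B'\text{ occurs})$, so (7) and (10) give $W_{xy}(t,\tau)\le(n_x+1)\kappa_xG_y(\tau)$. Insert this into (6) and let $t\downarrow0$. Since $G_x\ge0$, the second inequality in (5) follows.

The first inequality in (5) is a standard consequence of the Lee–Yang theorem of Suzuki and Fisher [14]. That theorem concerns spins ½ with pair interactions $-\sum_aJ^aS^a_iS^a_l$ satisfying $J^3\ge|J^1|,|J^2|$. It states that the partition function $Z(h)$ in a uniform field along axis 3 vanishes only for imaginary $h$.

After the rotation in Section 2(b) our couplings are $(|J|,\pm|J|,|J|)$, and the field is uniform. The projectors $\Pi_x$ are limits of strong ferromagnetic couplings within each ion, so Hurwitz's theorem extends the conclusion to our model. Since $Z$ is even and of exponential type, $Z(h)=Z(0)\prod_l(1+h^2/\theta_l^2)$ with real $\theta_l$. Therefore

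$$M(h)=T\sum_l\frac{2h}{h^2+\theta_l^2}\le hM'(0).\qquad∎$$

*(7) Consequences for the three types of order*

For an infinite crystal, let $T_c$ be the supremum of the temperatures at which $\lim_{h\downarrow0}\limsup_\Lambda M(h)/|\Lambda|>0$. Suppose the spins are bounded and the weights are bounded above and away from zero. Passing to a finite piece of the crystal does not increase $\Theta(v)$. Hence (4) and (5) give $T_c\le\Theta(v)$.

(i) *Ferromagnets and unfrustrated antiferromagnets with spin $S$, coordination number $z$ and exchange constant $J$ satisfy*

$$T_c\le\tfrac13\,z|J|\,S(S+1).$$

This follows by taking $v\equiv1$.

(ii) *For the nearest-neighbour model on $\mathbb Z^d$, spin correlations decay exponentially at every $T>\Theta=2d|J|C$, uniformly in $\Lambda\subset\mathbb Z^d$.*

Take $v_x=e^{\pm\lambda x_i}$ with $0<\lambda\le\ln2$. Whenever the denominator is positive, (4) gives

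$$\chi_{xo}\le\frac{C\,e^{-\lambda\|x-o\|_\infty}}{T-\Theta-2|J|C(\cosh\lambda-1)}.$$

Equation (5) transfers this decay to $\langle S_x^3S_o^3\rangle$.

(iii) *Consider a two-sublattice ferrimagnet in which each ion of sublattice $i$ has spin $S_i$ and interacts, with constant $J$, only with $z_i$ ions of the other sublattice. Label the sublattices so that $\rho^2=z_1C_2/(z_2C_1)\ge1$. If $\rho^2\le4$, then $T_c$ is at most Néel's molecular field temperature*

$$\Theta_N=|J|\sqrt{z_1z_2C_1C_2}.$$

*In every case $T_c\le\sqrt b\,\Theta_N$, where $b=1+1/(2S_1)\le2$.*

For the first claim take $v_1/v_2=\rho$. The positive parts vanish, and $\Theta(v)=|J|\max\{z_1C_2/\rho,\ z_2C_1\rho\}=\Theta_N$. For the second take $v_1/v_2=\rho/\sqrt b>\frac12$. Then $a_{21}=C_2v_2$ and $a_{12}\le bC_1v_1$, so $\Theta(v)\le\sqrt b\,\Theta_N$.

(iv) *The constants in Eq. (1) are optimal.*

At high temperature $\chi_{xo}=\beta C\delta_{xo}+\beta^2C^2|J_{xo}|+O(\beta^3)$. If all ions are equivalent, this gives $\chi=C/T+C\Theta/T^2+O(T^{-3})$, so neither $C$ nor $\Theta$ can be lowered. Also, the limiting transition temperature of ferromagnets on complete graphs equals $\Theta$ [9].

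## 4. Conclusions

For unfrustrated Heisenberg insulators, the transition temperature left unspecified in [1] now has an explicit rigorous bound. Ferromagnets and antiferromagnets of any spin have no spontaneous order above the molecular field temperature. Throughout that range, the Curie–Weiss law bounds both their susceptibility and their magnetization in an ordering field.

For two-sublattice ferrimagnets, Néel's value is established as a bound when $\frac14\le z_1C_2/(z_2C_1)\le4$. Outside this range the bound proved here is larger by a factor of at most $\sqrt2$. Frustrated exchange and itinerant magnetism are not covered, because the proof needs a positive loop measure.

## References

[1] C. Rudowicz, *On the fundamental conceptual problems in magnetism*, arXiv preprint (April 2003).

[2] M.E. Fisher, Phys. Rev. 162 (1967) 480; R.B. Griffiths, Commun. Math. Phys. 6 (1967) 121.

[3] W. Driessler, L. Landau, J.F. Perez, J. Stat. Phys. 20 (1979) 123.

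[4] B. Simon, J. Stat. Phys. 22 (1980) 491; M. Aizenman, B. Simon, Commun. Math. Phys. 77 (1980) 137.

[5] C. Benassi, B. Lees, D. Ueltschi, arXiv:1611.06019; L. Heeney, M. Lis, K. Ryan, D. Ueltschi, arXiv:2612.37706.

[6] C.A. Hurst, S. Sherman, Phys. Rev. Lett. 22 (1969) 1357.

[7] C. Goldschmidt, D. Ueltschi, P. Windridge, arXiv:1104.0983.

[8] J.E. Björnberg, D. Ueltschi, arXiv:1803.11430.

[9] J.E. Björnberg, J. Fröhlich, D. Ueltschi, arXiv:1811.12834.

[10] F.J. Dyson, E.H. Lieb, B. Simon, J. Stat. Phys. 18 (1978) 335 (antiferromagnets); OpenAI, *Spontaneous magnetization in the quantum Heisenberg ferromagnet*, preprint (2026), github.com/openai/math.

[11] B. Tóth, Lett. Math. Phys. 28 (1993) 75; M. Aizenman, B. Nachtergaele, Commun. Math. Phys. 164 (1994) 17; D. Ueltschi, arXiv:1301.0811. The extension to arbitrary spin is due to B. Nachtergaele and is described in [9].

[12] J. Pitman, *Combinatorial Stochastic Processes*, Springer (2006), Section 3.1.

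[13] E.H. Lieb, Commun. Math. Phys. 31 (1973) 327.

[14] M. Suzuki, M.E. Fisher, J. Math. Phys. 12 (1971) 235.
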